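\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Bqt}{\mathbb{B}_{q,t}}
\newcommand{\Bext}{\mathbb{B}_{q,t}^{\mathrm{ext}}}
\newcommand{\AH}{\mathrm{AH}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\w}{\underline{w}}
\newcommand{\eps}{\epsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ba}{\mathsf{a}}
\newcommand{\bx}{\mathsf{x}}
\newcommand{\newword}[1]{\emph{\textbf{#1}}}

\title[Classification of Calibrated Representations]{The Classification of Calibrated Representations\\ of the Double Dyck Path Algebra}
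\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gonz\'alez, Gorsky and Simental classified the calibrated representations of the extended double Dyck path algebra under three additional assumptions. We classify them with no assumption. The invariants are a subquiver of an explicit quiver, subject to local rules, and a first cohomology class, subject to one equation for each essential wheel of the subquiver. Either of the first two assumptions alone rules out such wheels. As applications, we determine which excellent posets carry a representation, and in how many ways, and we construct representations from plane partitions. Finally, we show that the wheel equations are universal: every scheme of finite type over $\Q$ is locally a moduli space of finite-dimensional calibrated representations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

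\section{Introduction}

The double Dyck path algebra was created by Carlsson and Mellit \cite{CM} for their proof of the Shuffle Conjecture. Carlsson, Gorsky and Mellit \cite{CGM} recast it as an algebra $\Bqt$ acting on the $K$-theory of parabolic flag Hilbert schemes. A representation of $\Bqt$ is a sequence of modules $V_k$ over the affine Hecke algebras $\AH_k=\langle T_i,z_j\rangle$, joined by operators $d_\pm\colon V_k\to V_{k\pm1}$. Gonz\'alez, Gorsky and Simental \cite{GGS} enlarged $\Bqt$ to an algebra $\Bext$ by adding commuting operators $\Delta_{p_m}$. Following Ram \cite{Ram}, they singled out the second of the two classes below. Throughout, $\K=\mathbb{C}(q,t)$.

\begin{definition}
A representation $V=\bigoplus_{k\ge0}V_k$ of $\Bext$ is a \newword{weight representation} if the $z_i$ and $\Delta_{p_m}$ are simultaneously diagonalizable on each $V_k$ and the $z_i$ are invertible. It is \newword{calibrated} if, in addition, the joint eigenspaces have dimension at most one.
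\end{definition}

In \cite{GGS}, operators on a space $V(E,c)$ are attached to an \emph{excellent weighted poset} $E$ with an edge function $c$. By \cite[Theorem 8.21]{GGS}, a calibrated representation has this form if it satisfies three assumptions:
\begin{itemize}
\item[(A1)] $d_-^kv\ne0$ for every weight vector $v\in V_k$;
\item[(A2)] each $V_k$ is a completely reducible $\AH_k$-module;
\item[(A3)] a completeness condition on $V_0$, $V_1$ and $d_+\colon V_0\to V_1$.
\end{itemize}
Since then, representations of $\Bqt$ have been built from double affine Hecke algebras \cite{BW}, and its spherical subalgebra has been identified with the positive elliptic Hall algebra \cite{GGS2}. Freitas and Mukhin \cite{FM} have studied the related problem of classifying irreducible thin modules over quantum toroidal algebras. To our knowledge, the classification for $\Bext$ has not been taken further than in \cite{GGS}.

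In this paper we remove all three assumptions. We begin with a change of generators that clears $q$ and $t$ from the coefficients of the relations.

\begin{theorem}[Thm.~\ref{thm:normal}]
Weight representations of $\Bext$ are equivalent to locally finite representations of an explicit quiver with relations $\cQ$. Each relation says that a path vanishes or that two paths are equal, except for two families of \newword{wheel relations} of the form $A=B+B'$.
\end{theorem}

We call a subquiver $\Gamma\subset\cQ$ with finitely many arrows leaving each vertex a \emph{balanced diagram} if no relation has exactly one of its terms in $\Gamma$. Like excellence, this is a local combinatorial condition. Filling in the relations that reduce to an equality of two paths gives a $2$-complex $X_\Gamma$. A wheel is \emph{essential} if both $B$ and $B'$ lie in $\Gamma$. Our main result is the following.

\begin{theorem}[Thms.~\ref{thm:class} and \ref{thm:nowheels}]\label{thm:intro}
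Isomorphism classes of calibrated representations of $\Bext$ are in bijection with pairs $(\Gamma,\xi)$, where $\Gamma$ is a balanced diagram and $\xi\in H^1(X_\Gamma;\K^\times)$ satisfies equation \eqref{eq:wheel} for each essential wheel of $\Gamma$.

Each of \textup{(A1)} and \textup{(A2)} is a condition on $\Gamma$ alone. If $\Gamma$ satisfies either one, it has no essential wheels, and every class $\xi$ occurs.
\end{theorem}

Under (A1) alone, we also show that a representation is given by its diagram and an edge function, as in \cite{GGS} (Proposition \ref{prop:edge}). For excellent posets this yields the exact form of the construction theorem.

\begin{theorem}[Thm.~\ref{thm:excellent}]\label{thm:introE}
Let $E$ be an excellent weighted poset. Some $V(E,c)$ is a representation if and only if $E$ has no three-step chain with weights $(a,qa,qta)$ or $(a,ta,qta)$. In that case the representations $V(E,c)$ are classified by $H^1(Y_E;\K^\times)$, where $Y_E$ is the Hasse diagram of $E$ with its squares filled in.
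\end{theorem}

This corrects \cite[Theorems 1.3, 3.25 and 3.26]{GGS}, which assert existence and uniqueness for every excellent poset; see Examples \ref{ex:bad} and \ref{ex:hexagon}. Our references to \cite{GGS} are to the arXiv version. Natural calibrated representations also exist well outside the poset construction.

\begin{theorem}[Thm.~\ref{thm:plane}]
For each $n\ge1$ there is a calibrated representation such that $V_0$ has a basis indexed by plane partitions of height at most $n$. For $n\ge2$ it violates \textup{(A1)} and is not a subquotient of any $V(E,c)$.
\end{theorem}

One might hope to solve the wheel equations once and for all, and so make Theorem \ref{thm:intro} purely combinatorial. Our last result shows that they are as complicated as arbitrary polynomial equations. For finite $\Gamma$, the representations with diagram $\Gamma$ are the $\K$-points of a scheme $\M_\Gamma$ over $\Z$.

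\begin{theorem}[Thm.~\ref{thm:universal}]
Every scheme of finite type over $\Q$ is covered by open subschemes of the form $\M_\Gamma\otimes\Q$, with $\Gamma$ a finite balanced diagram.
\end{theorem}

Several ideas here come from elsewhere. Passing to normalized intertwiners is the method of Brundan--Kleshchev \cite{BK} and Rouquier \cite{Rou} for affine Hecke algebras; see also \cite{KR}. Describing a thin module by a support and a cohomology class is a general principle, developed by Iovanov and Koffi \cite{IK}. The wheel relations are named after the wheel conditions of the shuffle algebra \cite{Neg}, which involve the same triples of weights. The plane partition example is modelled on \cite{FJMM}. The last theorem is a Murphy's law in the sense of Vakil \cite{Vak}, and it uses the reduction of equations to single additions and multiplications familiar from Mn\"ev's theorem \cite{LV}. For thin modules over an algebra that varies with the variety, see \cite{Hil}.

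\subsection*{Structure of the paper}
Section \ref{sec:algebra} recalls $\Bext$ and describes how its generators act on weight spaces. Section \ref{sec:normal} establishes the normal form, and Section \ref{sec:class} derives the classification from it. Section \ref{sec:examples} treats excellent posets and plane partitions. Section \ref{sec:universal} proves universality.

\section{The $\Bqt$ Algebra}\label{sec:algebra}

\subsection{Generators and Relations}
A representation of $\Bext$ is a $\K$-vector space $V=\bigoplus_{k\ge0}V_k$ with operators $T_1,\dots,T_{k-1}$, $z_1,\dots,z_k$ and $\Delta_{p_m}$ $(m\ge1)$ on $V_k$, and $d_\pm\colon V_k\to V_{k\pm1}$. Put $\varphi=(d_+d_--d_-d_+)/(q-1)$. The relations on $V_k$ are
\begin{gather}
(T_i-1)(T_i+q)=0,\quad T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1},\quad T_iT_j=T_jT_i\ \ (|i-j|>1),\label{eq:hecke}\\
T_iz_iT_i=qz_{i+1},\quad z_iT_j=T_jz_i\ \ (i\ne j,j+1),\quad z_iz_j=z_jz_i,\label{eq:Tz}\\
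z_id_-=d_-z_i,\quad d_+z_i=z_{i+1}d_+,\quad [\Delta_{p_m},d_+]=z_1^md_+,\label{eq:dz}\\
d_-T_i=T_id_-\ \ (i\le k-2),\quad d_+T_i=T_{i+1}d_+,\quad d_-^2T_{k-1}=d_-^2,\quad T_1d_+^2=d_+^2,\label{eq:Td}\\
z_1(qd_+d_--d_-d_+)=qt(d_+d_--d_-d_+)z_k\ \ (k\ge1),\label{eq:qphi}\\
q\varphi d_-=d_-\varphi T_{k-1}\ \ (k\ge2),\qquad T_1\varphi d_+=qd_+\varphi\ \ (k\ge1).\label{eq:phi}
\end{gather}
In addition, the $\Delta_{p_m}$ commute with each other and with $T_i,z_i,d_-$. As in \cite{CGM,GGS2}, the relation $d_+T_i=T_{i+1}d_+$ holds for all $1\le i\le k-1$.

\subsection{Weight Spaces}
For a sequence $\lambda=(\lambda_m)_{m\ge1}$ in $\K$ and $x\in\K^\times$, write $\lambda\cup x=(\lambda_m+x^m)_{m\ge1}$. By the Vandermonde determinant, this defines a free action of the free abelian group on the set $\K^\times$. We write $\emptyset$ for the zero sequence.

A \newword{weight} of \newword{level} $k$ is a symbol $v=[\lambda;\w]$, where $\w=(w_k,\dots,w_1)$ is a word with letters in $\K^\times$. Its \emph{first} letter is $w_k$, and its \newword{endpoint} is $\mu=\lambda\cup w_k\cup\dots\cup w_1$. The weight space $V[\lambda;\w]\subset V_k$ is the space on which $z_i=w_i$ and $\Delta_{p_m}=\mu_m$. A weight is \newword{regular} if $w_i\ne w_{i+1}$ and $w_i\ne w_{i+2}$ for all $i$. Let $s_i$ interchange $w_i$ and $w_{i+1}$, and for $a\ne b$ set
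\[
\alpha(a,b)=\frac{(q-1)a}{b-a},\qquad \beta(a,b)=1-\alpha(a,b)=\frac{1-qa/b}{1-a/b}.
\]

\begin{lemma}\label{lem:components}
In a weight representation only regular weights occur. On $V[\lambda;\w]$ we have
\[
T_i=\alpha(w_{i+1},w_i)+\tau_i,\qquad d_+=\textstyle\sum_xu_x,
\]
where $\tau_i$ maps to $V[\lambda;s_i\w]$, $u_x$ maps to $V[\lambda;\w,x]$, and each vector is killed by all but finitely many $u_x$. The operator $d_-$ maps to $V[\lambda\cup w_k;w_{k-1},\dots,w_1]$.

Conversely, operators of this shape define a weight representation if and only if they satisfy \eqref{eq:hecke} and \eqref{eq:Td}--\eqref{eq:phi}.
\end{lemma}

\begin{proof}
The claims about $d_\pm$ are equivalent to their commutation relations with the $z_i$ and $\Delta_{p_m}$. Given the quadratic relation, $T_iz_iT_i=qz_{i+1}$ is equivalent to $z_iT_i=T_iz_{i+1}+(q-1)z_{i+1}$, and it implies that $T_i$ commutes with $z_i+z_{i+1}$. So if $0\ne f\in V[\lambda;\w]$ and $(w_{i+1},w_i)=(a,b)$, then
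\[
(z_i-a)T_if=(q-1)af.
\]
If $a=b$, this contradicts the diagonalizability of $z_i$. Otherwise it says that $z_i-a$ kills $T_if-\alpha(a,b)f$, which therefore has weight $[\lambda;s_i\w]$. The same computation proves the converse.

Finally, suppose that $(w_{i+2},w_{i+1},w_i)=(a,b,a)$. Then $\tau_if=\tau_{i+1}f=0$, since their weights have equal adjacent letters. Thus $T_i$ and $T_{i+1}$ act on $f$ by the scalars $\alpha(b,a)$ and $\alpha(a,b)$. These lie in $\{1,-q\}$ and have sum $1-q$, so they are distinct. This contradicts the braid relation.
\end{proof}

\section{A Normal Form for Weight Representations}\label{sec:normal}

\subsection{The Quiver}
For $r\in\K^\times$ put
\[
\eps(r)=\begin{cases}1&r\ne1,\\0&r=1,\end{cases}\qquad
\br{r}=\begin{cases}1-r&r\ne1,\\1&r=1,\end{cases}
\]
so that $1-r=\eps(r)\br r$ and $\br r\ne0$.

\begin{definition}
The quiver $\cQ$ has the regular weights as vertices. The arrows leaving $[\lambda;\w]$ are
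\[
S_i\ \text{ to }[\lambda;s_i\w],\qquad D\ \text{ to }[\lambda\cup w_k;w_{k-1},\dots,w_1],\qquad U_x\ \text{ to }[\lambda;\w,x],
\]
where an arrow with an irregular target is read as $0$. The arrow $S_i$ is \newword{admissible} if $w_i\ne q^{\pm1}w_{i+1}$. Paths are composed from right to left. At each vertex, with first letter $a=w_k$ and second letter $b=w_{k-1}$, we impose those of the following relations that make sense:
\begin{gather}
S_i^2=\eps(qw_i/w_{i+1})\,\eps(qw_{i+1}/w_i),\quad S_iS_{i+1}S_i=S_{i+1}S_iS_{i+1},\quad S_iS_j=S_jS_i\ (|i-j|>1),\tag{R1}\\
DS_i=S_iD\ \ (i\le k-2),\qquad U_xS_i=S_{i+1}U_x,\tag{R2}\\
D^2S_{k-1}=\eps(qa/b)\,D^2,\tag{R3}\\
S_1U_xU_y=\eps(qx/y)\,U_yU_x,\tag{R4}\\
\eps(ta/x)\,U_xD=\eps(qta/x)\,DU_x,\tag{R5}\\
U_xD^2=D^2U_x+DU_xDS_{k-1}\qquad\text{if }b=qa,\ x=qta,\tag{W1}\\
U_yU_xD=DU_yU_x+S_1U_xDU_y\qquad\text{if }x=ta,\ y=qta.\tag{W2}
\end{gather}
Representations of $\cQ$ are always required to satisfy these relations. One is \newword{locally finite} if each vector is killed by all but finitely many $U_x$.
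\end{definition}

\subsection{Normalizing Factors}
Put
\[
\sigma(a,b)=\frac{\br{qa/b}}{\br{a/b}},\qquad \eta(a,x)=\frac{\br{ta/x}}{\br{qta/x}}.
\]
Then $\beta(a,b)=\eps(qa/b)\sigma(a,b)$. Since the action on sequences is free, we may fix scalars $C(\mu;x)\in\K^\times$, for all $\mu$ and $x$, such that
\begin{equation}\label{eq:C}
C(\mu\cup y;x)=\frac{C(\mu;x)}{\sigma(y,x)\,\eta(y,x)}.
\end{equation}
These are the functions $M_\psi$ of \cite[Section 6]{GGS}, with every vanishing factor replaced by $1$. For a weight with endpoint $\mu$, define
\[
\kappa(\lambda;\w;x)=q^k\,C(\mu;x)\prod_{i=1}^k\eta(w_i,x)\in\K^\times.
\]
This is symmetric in the letters of $\w$, and
\begin{equation}\label{eq:kappa}
\kappa(\lambda;a,\w;x)=q\,\eta(a,x)\,\kappa(\lambda\cup a;\w;x),\qquad
\kappa(\lambda;\w,y;x)=\frac{q\,\kappa(\lambda;\w;x)}{\sigma(y,x)}.
\end{equation}

\subsection{The Equivalence}

\begin{theorem}\label{thm:normal}
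On $V[\lambda;\w]$, set
\begin{equation}\label{eq:dictionary}
T_i=\alpha(w_{i+1},w_i)+\sigma(w_{i+1},w_i)S_i,\qquad d_-=D,\qquad d_+=\sum_x\kappa(\lambda;\w;x)U_x.
\end{equation}
These formulas give an equivalence between locally finite representations of $\cQ$ and weight representations of $\Bext$.
\end{theorem}

\begin{proof}
The factors $\sigma$ and $\kappa$ are nonzero, and homomorphisms preserve weight spaces. By Lemma \ref{lem:components}, it suffices to show that \eqref{eq:hecke} and \eqref{eq:Td}--\eqref{eq:phi} are equivalent to the relations of $\cQ$. We compare components between weight spaces.

\emph{Step 1: the relations without $\varphi$.}
The quadratic relation amounts to
\[
\tau_i^2=\beta(w_{i+1},w_i)\beta(w_i,w_{i+1}).
\]
Given this, the remaining relations in \eqref{eq:hecke} are equivalent to the same relations for the $\tau_i$. Indeed, the three letters in a braid relation are distinct, and the shorter terms cancel by the identities of rational functions that underlie the seminormal representation \cite{Ram}. Both sides of a braid or commutation relation acquire the same product of factors $\sigma$. Thus \eqref{eq:hecke} is equivalent to (R1).

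The relations \eqref{eq:Td} become
\[
d_-\tau_i=\tau_id_-,\quad u_x\tau_i=\tau_{i+1}u_x,\quad d_-^2\tau_{k-1}=\beta(a,b)d_-^2,\quad \tau_1u_xu_y=\beta(x,y)u_yu_x\ \ (x\ne y).
\]
The first two are (R2), by the symmetry of $\kappa$, and the third is (R3). By \eqref{eq:kappa}, with $N=q\,\kappa(\lambda;\w;x)\kappa(\lambda;\w;y)$,
\[
u_yu_x=N\sigma(x,y)^{-1}U_yU_x,\qquad \tau_1u_xu_y=NS_1U_xU_y,
\]
so the fourth is (R4). Relation \eqref{eq:qphi} becomes $q(x-ta)u_xd_-=(x-qta)d_-u_x$, which is (R5) by \eqref{eq:kappa}.

\emph{Step 2: the operator $\varphi$.}
Assume (R1)--(R5) from now on. By (R5), on $V[\lambda;a,\w']$ there is a unique operator $\Phi_x$ with
\begin{equation}\label{eq:Phi}
U_xD=\eps(qta/x)\Phi_x,\qquad DU_x=\eps(ta/x)\Phi_x.
\end{equation}
Since $(1-qta/x)-q(1-ta/x)=1-q$, the corresponding component of $\varphi$ is
\[
\varphi_x=\frac{u_xd_--d_-u_x}{q-1}=-\frac{\kappa(\lambda\cup a;\w';x)}{\br{qta/x}}\,\Phi_x.
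\]
The components of the two relations \eqref{eq:phi} are
\[
q\varphi_xd_-=\alpha(a,b)\,d_-\varphi_x+d_-\varphi_x\tau_{k-1},\qquad
qu_y\varphi_x=\alpha(x,y)\,\varphi_yu_x+\tau_1\varphi_xu_y\ \ (x\ne y).
\]
We treat them together, using the following notation.
\[
\begin{array}{c|ccccc}
&A&B&B'&\rho&\rho'\\\hline
\text{first relation}&\Phi_xD&D\Phi_x&D\Phi_xS_{k-1}&qa/b&tb/x\\
\text{second relation}&U_y\Phi_x&\Phi_yU_x&S_1\Phi_xU_y&qx/y&ta/x
\end{array}
\]
In both cases $\rho\ne q$. After we apply \eqref{eq:kappa} and cancel a nonzero common factor, both relations read
\begin{equation}\label{eq:three}
\br{\rho\rho'}A=\alpha\br{\rho'}B+\sigma\br{\rho\rho'/q}B',\qquad \alpha=\frac{(q-1)\rho}{q-\rho},\quad\sigma=\frac{\br\rho}{1-\rho/q}.
\end{equation}
On the other hand, (R1)--(R5) imply
\begin{equation}\label{eq:two}
\eps(\rho')A=\eps(\rho\rho')B,\qquad \eps(\rho')B'=\eps(\rho)\eps(\rho\rho'/q)B.
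\end{equation}
For the first identity, use \eqref{eq:Phi} in two ways on $DU_xD$, respectively $U_yDU_x$. For the second, apply \eqref{eq:Phi} to both sides of
\[
D^2U_xS_{k-1}=\eps(\rho)D^2U_x,\qquad\text{respectively}\qquad S_1DU_xU_y=\eps(\rho)DU_yU_x.
\]
These last two equations follow from (R2)--(R4).

\emph{Step 3: three cases.}
Suppose $\rho'\ne1$. By \eqref{eq:two}, equation \eqref{eq:three} follows from the scalar identity
\[
1-\rho\rho'=\alpha(1-\rho')+(1-\alpha)(1-\rho\rho'/q).
\]

Suppose $\rho'=1\ne\rho$. Then $B=0$ by \eqref{eq:two}, and \eqref{eq:three} says $A=B'$. This also holds automatically. For the first relation, $x=tb\notin\{ta,qta\}$, so (R5) and (R3) give
\[
B'=DU_xDS_{k-1}=U_xD^2S_{k-1}=U_xD^2=A.
\]
For the second, $y\notin\{ta,qta\}$, so (R5) and (R4) give
\[
B'=S_1U_xDU_y=S_1U_xU_yD=U_yU_xD=A.
\]

Finally, suppose $\rho=\rho'=1$. Then \eqref{eq:three} says $A=B+B'$. By \eqref{eq:Phi}, this is (W1) for the first relation and (W2) for the second.
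\end{proof}

\section{The Classification}\label{sec:class}

\subsection{Balanced Diagrams}
A \newword{diagram} is a subquiver $\Gamma\subset\cQ$, not necessarily full, with finitely many arrows leaving each vertex. The diagram of a calibrated representation consists of its weights and its nonzero arrows. Consider a relation of $\cQ$ at a vertex of $\Gamma$. A term of the relation \newword{survives} if its coefficient is nonzero and its path lies in $\Gamma$. In $S_i^2=1$, the right side is the trivial path, which always survives.

\begin{definition}
A diagram $\Gamma$ is \newword{balanced} if no relation has exactly one surviving term. A wheel relation $A=B+B'$ at a vertex of $\Gamma$ is an \newword{essential wheel} if $B$ and $B'$ both survive.
\end{definition}

In a balanced diagram, every relation other than an essential wheel either has no surviving term or reduces to an equality of two paths. Let $X_\Gamma$ be the $2$-complex obtained from the graph $\Gamma$ by attaching one disc between the two paths of each such equality. A class $\xi\in H^1(X_\Gamma;\K^\times)$ can be evaluated on closed walks in $\Gamma$. To each essential wheel we attach the equation
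\begin{equation}\label{eq:wheel}
1+\xi(B^{-1}B')=\begin{cases}\xi(B^{-1}A)&\text{if $A$ survives},\\0&\text{otherwise}.\end{cases}
\end{equation}

\begin{theorem}\label{thm:class}
Isomorphism classes of calibrated representations of $\Bext$ are in bijection with pairs $(\Gamma,\xi)$, where $\Gamma$ is a balanced diagram and $\xi\in H^1(X_\Gamma;\K^\times)$ satisfies \eqref{eq:wheel} for each essential wheel. The representation attached to $(\Gamma,\xi)$ has the vertices of $\Gamma$ as a basis. It is given by \eqref{eq:dictionary}, where each arrow acts by its value under a cocycle representing $\xi$.
\end{theorem}

\begin{proof}
Choose a basis vector in each weight space. By Theorem \ref{thm:normal}, a calibrated representation is then a diagram $\Gamma$ together with a labeling of its arrows by $\K^\times$ that satisfies the relations. A surviving term has nonzero value, and every other term has value zero. Hence $\Gamma$ is balanced. For balanced $\Gamma$, the relations other than essential wheels say exactly that the labeling is a cocycle on $X_\Gamma$. Dividing an essential wheel by the value of $B$ gives \eqref{eq:wheel}. An isomorphism rescales the basis vectors, so it preserves $\Gamma$ and changes the labeling by a coboundary. Every coboundary arises in this way.
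\end{proof}

\subsection{Diagrams Without Essential Wheels}

\begin{theorem}\label{thm:nowheels}
Consider the following conditions on a diagram $\Gamma$.
\begin{enumerate}
\item Every vertex of positive level is the source of an arrow $D$.
\item Every arrow $S_i$ of $\Gamma$ is admissible.
\end{enumerate}
A calibrated representation satisfies \textup{(A1)} if and only if its diagram satisfies \textup{(1)}, and \textup{(A2)} if and only if its diagram satisfies \textup{(2)}.

A balanced diagram satisfying either condition has no essential wheels. It is therefore the diagram of a calibrated representation, with all labels equal to $1$. The representations with this diagram are classified by $H^1(X_\Gamma;\K^\times)$.
\end{theorem}

\begin{proof}
The equivalence of (A1) and (1) is clear. In an irreducible calibrated $\AH_k$-module, $\tau_i$ vanishes when $w_i=q^{\pm1}w_{i+1}$ (\cite{Ram}, see \cite[Theorem 3.5]{GGS}). So (A2) implies (2). If (2) holds, every arrow $S_i$ is invertible by (R1). Each class of vertices connected by such arrows has distinct words, so it spans an irreducible $\AH_k$-module. This gives (A2).

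The last term of each wheel contains a non-admissible arrow, so (2) excludes essential wheels. Now assume (1). If the first two letters are $a,qa$, then (R3) reads $D^2S_{k-1}=0$, so there is no arrow $S_{k-1}$. Hence the last term of (W1) never survives. If the first letter is $a$, then (R5) reads $DU_{ta}=0$, so there is no arrow $U_{ta}$. Hence the middle term of (W2) never survives. The remaining claims follow from Theorem \ref{thm:class}.
\end{proof}

Under (1) the cohomology can be computed on a much smaller complex $Y_\Gamma$. Its vertices are the vertices $\mu$ of level $0$. It has one edge $(\mu;x)$ from $\mu$ to $\mu\cup x$ whenever some vertex with endpoint $\mu$ is the source of an arrow $U_x$. It has a square with corners $\mu$, $\mu\cup x$, $\mu\cup y$, $\mu\cup x\cup y$ whenever (R4) or (W2), for the letters $x,y$, has surviving terms at a vertex with endpoint $\mu$.

\begin{proposition}\label{prop:edge}
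Let $\Gamma$ be balanced and satisfy \textup{(1)}. Every representation with diagram $\Gamma$ has a basis in which all arrows $D$ and $S_i$ have label $1$, and the label of $U_x$ at a vertex with endpoint $\mu$ depends only on $(\mu;x)$. This identifies $H^1(X_\Gamma;\K^\times)$ with $H^1(Y_\Gamma;\K^\times)$.
\end{proposition}

\begin{proof}
The arrows $D$ form a forest rooted at level $0$, so we may give them label $1$. The remaining freedom is one scalar for each endpoint. Relations (R2) and (R3) give $D^kS_i=\eps(qw_{i+1}/w_i)D^k$. So $S_i$ is present exactly when $w_i\ne qw_{i+1}$, and its label is $1$.

Fix $\mu$ and $x$, and put $y=x/(qt)$. Suppose that $U_x$ is present at a vertex $v$ of positive level with endpoint $\mu$ and first letter $a$. We saw above that $x\ne ta$. There are three ways to simplify $v$.
\begin{itemize}
\item If $a\ne y$, then (R5) shows that $U_x$ is present with the same label at $Dv$.
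\item If $a=y$ and the second letter is $qy$, then (W1) shows the same at $D^2v$.
\item If $a=y$ and the second letter is not $qy$, then (R2) shows the same at $S_{k-1}v$, to which the first case applies.
\end{itemize}
By induction we reach either the vertex $\mu$ of level $0$, or the vertex of level $1$ with endpoint $\mu$ and letter $y$. If the latter lies in $\Gamma$, then (R5) there reads $U_xD=0$, so there is no arrow $U_x$ at $\mu$. Thus only one of the two can be reached, and the label depends only on $(\mu;x)$.

Conversely, a labeling of this form satisfies every relation whose terms contain at most one arrow $U$. The other relations, (R4) and (W2), say that it is a cocycle on $Y_\Gamma$. The remaining rescalings are the coboundaries of $Y_\Gamma$.
\end{proof}

\section{Posets and Plane Partitions}\label{sec:examples}

\subsection{Excellent Posets}
We recall the setting of \cite[Section 3]{GGS}. A weighted poset $E$ is a graded poset of sequences whose covering relations have the form $\lambda<\lambda\cup x$, with finitely many at each element. A \emph{chain} $[\lambda;\w]$ is a sequence of covering relations that starts at $\lambda$ and adds the letters of $\w$ in order. The poset is \emph{excellent} if each chain $[\lambda;x,y]$ has $y\notin\{x,(qt)^{\pm1}x\}$ and satisfies exactly one of the following: $y=qx$, $y=tx$, or $[\lambda;y,x]$ is a chain. In a chain of an excellent poset, a letter $a$ is never followed, at any distance, by $a$, $a/q$ or $a/t$ \cite[Lemma 3.11]{GGS}. A chain is \emph{good} if no two of its letters have ratio $t$.

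Let $\Gamma(E)$ consist of the good chains, with all arrows $D$, $U_x$ and all admissible arrows $S_i$ between them. Given scalars $c(\mu;x)\in\K^\times$ on the covering relations, the operators on $V(E,c)$ have the following coefficients on these arrows:
\begin{equation}\label{eq:VE}
\tau_i=\beta(w_{i+1},w_i),\qquad d_-=1,\qquad u_x=q^kc(\mu;x)\prod_{i=1}^k\frac{x-tw_i}{x-qtw_i}.
\end{equation}
Let $Y_E$ be the Hasse diagram of $E$, with a square attached for each pair of chains $[\mu;x,y]$, $[\mu;y,x]$.

\begin{theorem}\label{thm:excellent}
Let $E$ be excellent. Then $V(E,c)$ is a representation if and only if both of the following hold.
\begin{enumerate}
\item[(a)] $E$ has no chain $[\lambda;a,qa,qta]$ or $[\lambda;a,ta,qta]$.
\item[(b)] On each square of $Y_E$,
\[
\frac{c(\mu;x)c(\mu\cup x;y)}{c(\mu;y)c(\mu\cup y;x)}=-\frac{(x-ty)(x-qy)(y-qtx)}{(y-tx)(y-qx)(x-qty)}.
\]
\end{enumerate}
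Condition \textup{(b)} always has a solution. If \textup{(a)} holds, the isomorphism classes of representations $V(E,c)$ are in bijection with $H^1(Y_E;\K^\times)$.
\end{theorem}

\begin{proof}
We first show that $\Gamma(E)$ is balanced if and only if (a) holds. Two adjacent letters of a good chain are either of the form $(a,qa)$, or they can be interchanged by an admissible arrow. This shows that (R1)--(R4) never have exactly one surviving term.

Now consider a good chain $[\lambda;a,\w']$. It has no arrow $U_{ta}$. For $x\ne ta$, the paths $U_xD$ and $DU_x$ are either both present or both absent. Suppose that $U_xD$ is present with $x=qta$. By goodness, $\w'$ contains neither $ta$ nor $qa$. So $x$ can be moved next to $a$ in the chain $[\lambda;a,\w',x]$, which contradicts excellence. This settles (R5). It also shows that no factor in \eqref{eq:VE} vanishes.

The right side of a wheel never survives. Each of its terms contains a non-admissible arrow or passes through a chain that is not good. If the left side of (W1) survives, we get a chain $[\lambda;a,qa,\w'',qta]$. If that of (W2) survives, we get a chain $[\lambda;a,\w'',ta,qta]$. In both cases $\w''$ contains neither $qa$ nor $ta$, by goodness. Moving $qta$ to the left in the first case, or $a$ to the right in the second, gives a chain forbidden by (a). Conversely, a forbidden chain makes the left side of (W1) survive at $[\lambda;a,qa]$, or that of (W2) at $[\lambda;a]$. This proves the claim.

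By \eqref{eq:dictionary}, the formulas \eqref{eq:VE} give $S_i$ and $D$ the label $1$, and $U_x$ the label $c(\mu;x)/C(\mu;x)$. By \eqref{eq:C}, the function $C$ satisfies (b). So (b) says that $c/C$ is a cocycle on $Y_E$. When (a) holds we have $Y_{\Gamma(E)}=Y_E$, and Proposition \ref{prop:edge} finishes the proof.
\end{proof}

Young's lattice satisfies (a), so the polynomial representation is not affected. In general both corrections are needed.

\begin{example}\label{ex:bad}
Let $E$ be a single chain $\lambda^0<\lambda^1<\lambda^2<\lambda^3$ with letters $1,q,qt$. It is excellent, and (b) is vacuous. For $v=[\lambda^0;1,q]$ we have $T_1v=v$. Also $d_+v=d_+d_-v=0$, since a chain containing $q$ and $qt$ is not good. Hence $d_-\varphi T_1v=0$, whereas
\[
(q-1)\varphi d_-v=d_+d_-^2v=c(\lambda^2;qt)\,[\lambda^2;qt]\ne0.
\]
So \eqref{eq:phi} fails for every $c$.
\end{example}

\begin{example}\label{ex:hexagon}
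Let $E$ be the poset of one- and two-element subsets of $\{2,3,5\}$, weighted by power sums. It has no two-step chains, so it is excellent. Here $Y_E$ is a hexagon, and the representations $V(E,c)$ form a family of isomorphism classes indexed by $\K^\times$.
\end{example}

\subsection{Plane Partitions}
Fix $n\ge1$. A \emph{box} is a point of $\Z_{\ge0}^3$. The \emph{content} of $(i,j,l)\in\Z^3$ is $q^it^j(qt)^{-l}$. Let $e_1,e_2,e_3$ be the standard basis, and put $e_{23}=e_2+e_3$ and $\delta=e_1+e_{23}$. Two points have the same content exactly when they differ by a multiple of $\delta$.

\begin{definition}
A \newword{flag} of level $k$ is a function $h\colon\Z^3\to\{0,1,\dots,k,\infty\}$ with the following properties. It vanishes outside $\Z_{\ge0}^3$. It is finite on only finitely many boxes, all with third coordinate less than $n$. It takes each of the values $1,\dots,k$ once. Finally, for all $p$,
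\begin{itemize}
\item[(F1)] $h(p-e_1)\le h(p)$ and $h(p-e_{23})\le h(p)$;
\item[(F2)] if $h(p)<\infty$, then $h(p-e_2)=0$;
\item[(F3)] if $h(p)=0$, then $h(p-e_3)<\infty$.
\end{itemize}
Its weight is $[\lambda;\w]$, where $\lambda$ is the sequence of power sums of the contents of the boxes with $h=0$, and $\w$ lists the contents of the boxes with $h=1,\dots,k$ in order.
\end{definition}

Flags of level $0$ are plane partitions of height at most $n$. For $n=1$, flags are the standard tableaux on horizontal strips that index the polynomial representation.

\begin{theorem}\label{thm:plane}
Let $\Gamma_n$ consist of the weights of flags, with all arrows $D$, $U_x$ and all admissible arrows $S_i$ between them. Then $\Gamma_n$ is a balanced diagram. Giving every arrow the label $1$ in \eqref{eq:dictionary} defines a calibrated representation with a basis of flags. For $n\ge2$ it violates \textup{(A1)} and is not a subquotient of any $V(E,c)$.
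\end{theorem}

\begin{proof}
Write $p\preceq p'$ if $p'-p\in\Z_{\ge0}e_1+\Z_{\ge0}e_{23}$. By (F1), $h$ is monotone for this order. In particular it is monotone along $\delta$, so a flag is determined by its weight.

Points whose contents have ratio $1$ or $q^{\pm1}$ are comparable. If $p\prec p'$ have equal content, then $p+e_1$ and $p+e_{23}$ lie strictly between them, so the weight is regular. Likewise, if consecutive letters are $(a,qa)$ or $(a,a/q)$, the second box is the first plus $e_1$ or $e_{23}$, respectively. Any other pair of consecutive boxes can be interchanged.

Let $\ba$ be the box with $h(\ba)=1$, and let $a$ be its content. The arrow $D$ lowers the values $1,\dots,k$ by one. It is present if and only if
\begin{equation}\label{eq:Dcond}
h(\ba-e_3)<\infty.
\end{equation}
An arrow $U_x$ gives the value $k+1$ to a box $\bx$ of content $x$ with $h(\bx)=\infty$ and third coordinate less than $n$. This is allowed if and only if
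\begin{equation}\label{eq:Ucond}
h(\bx-e_1)<\infty\quad\text{and}\quad h(\bx-e_2)=0.
\end{equation}
Only finitely many boxes qualify, so $\Gamma_n$ is a diagram.

Conditions \eqref{eq:Dcond} and \eqref{eq:Ucond} settle (R1) and (R2). They also settle (R3) and (R4) when the two letters do not have ratio $q^{\pm1}$, and (R5) when $x\notin\{ta,qta\}$. In these cases the two sides are present under the same conditions. In all remaining cases we show that no term survives. Terms with a non-admissible arrow are absent by definition, so it suffices to exclude the following paths.

(i) \emph{$D^2$, when the second letter is $a/q$.} The second box is $\ba+e_{23}$. The second $D$ needs $h(\ba+e_2)<\infty$, which contradicts (F2).

(ii) \emph{$U_{x/q}U_x$.} The second box added is $\bx+e_{23}$. This needs $h(\bx+e_3)=0$, which contradicts (F3) because $h(\bx)=\infty$.

(iii) \emph{$U_{ta}$.} Here $\bx=\ba+e_2+m\delta$, and $h(\bx-e_2)=0$ forces $m<0$. Then $\bx\preceq\ba-e_1-e_3$. Since $h(\ba-e_1)=0$, (F3) gives $h(\bx)<\infty$, a contradiction.

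(iv) \emph{$U_{qta}D$, $U_{qta}D^2$ and $U_{qta}U_{ta}D$.} The last box added is $\bx=\ba-e_3+m\delta$, and \eqref{eq:Dcond} forces $m\ge1$. Then $\bx-e_1\succeq\ba+e_2$, so $h(\bx-e_1)=\infty$ by (F2). This excludes the first two paths. Also $\bx-e_2\succeq\ba+e_1$, so $h(\bx-e_2)\ge2$. This excludes the third.

(v) \emph{$D^2U_{qta}$, when the second letter is $qa$.} The second $D$ needs the value at $\ba+e_1-e_3$ to be finite. This point does not have content $qta$, so its value was already finite. Hence \eqref{eq:Dcond} holds for $h$. As in (iv), $h(\bx-e_1)=\infty$, and $U_{qta}$ is absent.

Thus $\Gamma_n$ is balanced, and Theorem \ref{thm:nowheels} gives the representation. Let $n\ge2$. The flag whose only box with finite value is $(0,0,1)$, with value $1$, has no arrow $D$. So (A1) fails. Adding the box $(0,0,0)$ gives a weight whose two letters have ratio $qt$, and such a weight does not occur in any $V(E,c)$.
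\end{proof}

\section{Universality}\label{sec:universal}

The relations of $\cQ$ have integer coefficients, so they make sense over any commutative ring $R$. For a finite diagram $\Gamma$, let $\M_\Gamma(R)$ be the set of labelings of its arrows by $R^\times$ that satisfy the relations, modulo rescaling at the vertices. Setting the labels on a spanning forest equal to $1$ exhibits $\M_\Gamma$ as a closed subscheme of a torus over $\Z$. If $\M_\Gamma$ is nonempty, then $\Gamma$ is balanced. By Theorem \ref{thm:class}, $\M_\Gamma(\K)$ is the set of isomorphism classes of calibrated representations with diagram $\Gamma$.

We construct diagrams in three steps. We isolate a single wheel, arrange copies of it along a poset, and choose the poset so as to impose given equations. All constructions are natural in $R$.

\subsection{A Single Wheel}
Fix $a=1$, $b=q$, $x=qt$, and abbreviate the sequence $\emptyset\cup a$ to $a$, and so on. Consider five blocks of vertices:
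\begin{align*}
\Omega_0&=\{[\emptyset;a,b]\},\qquad \Omega_1=\{[a;b],\ [a\cup b;\ ]\},\qquad \Omega_\infty=\{[a\cup b;x]\},\\
\Omega_2&=\{[\emptyset;a,b,x],\ [\emptyset;a,x,b],\ [\emptyset;x,a,b],\ [a;b,x],\ [a;x,b]\},\\
\Omega_3&=\{[\emptyset;b,a],\ [b;a],\ [b;a,x],\ [b;x,a]\}.
\end{align*}
Let $\Omega$ be the diagram on these thirteen vertices that contains all arrows of $\cQ$ between them except three: $S_1$ at $[\emptyset;b,a]$, $U_x$ at $[a;b]$, and $D$ at $[b;a]$.

Let $\Lambda$ be the quiver with vertices $0,1,2,3,\infty$ and arrows $0\to i\to\infty$ for $i=1,2,3$. We impose the relation $\pi_1=\pi_2+\pi_3$, where $\pi_i$ is the path through $i$.

\begin{lemma}\label{lem:wheel}
Representations of $\cQ$ over $R$ that are supported on $\Omega$, and in which the arrows inside each block are invertible, are equivalent to representations of $\Lambda$ over $R$.
\end{lemma}

\begin{proof}
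We list the relations with surviving terms. No path in $\Omega$ contains two arrows $U$. There is no path $U_xS_1$, $S_2U_x$, $S_1S_2S_1$, $S_2S_1S_2$ or $D^2S_{k-1}$. The two paths $D^2$ start at words beginning with $a,qa$, so their coefficient in (R3) is zero. The paths $U_xD$ start at first letter $x/t$, and the paths $DU_x$ at first letter $x/(qt)$, so their coefficients in (R5) are zero.

What remains is $S_i^2=1$ for admissible arrows, $DS_1=S_1D$ inside $\Omega_2$, and (W1) at $[\emptyset;a,b]$. The first two kinds of relation kill all cycles inside the blocks, so each block can be contracted to a point. The six arrows between blocks become those of $\Lambda$, and (W1) becomes $\pi_1=\pi_2+\pi_3$.
\end{proof}

\subsection{Systems Indexed by a Poset}
Let $P$ be a finite poset, and let $\Sigma$ assign to each $p\in P$ a set of vertices of $\Lambda$. A \newword{$\Sigma$-system} is a functor $F$ from $P$ to representations of $\Lambda$ over $R$ such that:
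\begin{itemize}
\item $F(p)_i$ is free of rank one for $i\in\Sigma(p)$, and is zero otherwise;
\item the arrows of $\Lambda$ in $F(p)$, and the maps $F(p)_i\to F(p')_i$ for $p\le p'$, are invertible whenever their source and target are nonzero.
\end{itemize}

\begin{lemma}\label{lem:systems}
There is a finite diagram $\Gamma$ such that $\M_\Gamma(R)$ is the set of isomorphism classes of $\Sigma$-systems.
\end{lemma}

\begin{proof}
Choose distinct prime numbers $g_p\in\K^\times$ for $p\in P$, and call them \emph{free letters}. Let $\widetilde\Omega$ be the set of weights $[\lambda;\w]$ in which $\w$ is a shuffle of a word $\w'$, with $[\lambda;\w']\in\Omega$, and of the free letters indexed by a subset $J\subset P$, in any order. We claim that representations of $\cQ$ supported on $\widetilde\Omega$ are equivalent to functors $G$ from the lattice of subsets of $P$ to representations of $\cQ$ supported on the vertices of $\Omega$.

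Given $G$, place $G(J)[\lambda;\w']$ at each such shuffle. An arrow $S_i$ that moves a free letter acts by the identity. The arrow $U_{g_p}$ acts by $G(J)\to G(J\cup\{p\})$ for $p\notin J$. The other arrows within $\widetilde\Omega$ act as in $G(J)$. If a relation deletes a free letter, repeats one, or adds a letter $tg_p$, its target lies outside $\widetilde\Omega$ and it holds trivially. Every other relation is a relation in some $G(J)$, or expresses that $G$ is a functor, or has identical sides.

Conversely, take a representation supported on $\widetilde\Omega$, and fix $\lambda$, $\w'$ and $J$. Start from $\w'$ followed by the free letters in a fixed order. The shuffles form a lower ideal in the weak order on permutations of this word. By (R1), the arrows that move free letters satisfy the Coxeter relations. By Matsumoto's theorem they consistently identify the modules at all these shuffles, and we call the result $G(J)[\lambda;\w']$. The arrows $D$, $U_x$ and $U_{g_p}$ respect the identifications by (R2). The remaining arrows $S_i$ respect them by the commutation and braid relations, the latter moving a free letter past an adjacent pair. Each $G(J)$ inherits the relations of $\cQ$. By (R2), (R4) and (R5), the maps $U_{g_p}$ are morphisms and commute with each other. This proves the claim.

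Let $\Gamma$ have those vertices of $\widetilde\Omega$ for which $J$ is nonempty and totally ordered, and $[\lambda;\w']\in\Omega_i$ for some $i\in\Sigma(\max J)$. Include all arrows between them, except those lying over the three arrows omitted from $\Omega$. By the claim and Lemma \ref{lem:wheel}, we may regard a point of $\M_\Gamma(R)$ as a functor $G$ to representations of $\Lambda$. It is supported on the nonempty totally ordered subsets, and $G(J)\to G(J')$ is an isomorphism when $\max J=\max J'$.

A $\Sigma$-system $F$ gives such a functor by $G(J)=F(\max J)$. Extension by zero is legitimate, because the nonempty totally ordered subsets form a convex set. In the other direction, put $F(p)=G(\{p\})$, and for $p<p'$ use the map
\[
G(\{p\})\longrightarrow G(\{p,p'\})\xleftarrow{\ \sim\ }G(\{p'\}).
\]
The three-element subsets show that $F$ is a functor. The isomorphisms $G(\{\max J\})\to G(J)$ show that the two constructions are mutually inverse.
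\end{proof}

\subsection{Imposing Equations}

\begin{proposition}\label{prop:gluing}
Let $Z$ be the scheme over $\Z$ defined, in invertible variables $r_{j2},r_{j3}$ $(1\le j\le N)$, by the equations $r_{j2}+r_{j3}=1$ and by finitely many equations setting a Laurent monomial equal to $1$. Then $Z\simeq\M_\Gamma$ for some finite diagram $\Gamma$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:systems}, it suffices to find $(P,\Sigma)$ whose systems are classified by $Z(R)$.

\emph{The variables.} Start with elements $m_1,\dots,m_N$ lying below an element $o$. For each $j$ and each $i\in\{2,3\}$, add five new elements forming a hexagon $H_{ji}$:
\[
m_j<p_1>p_2<p_3>p_4<p_5>m_j.
\]
Call the resulting poset $P_0$. It has no three-element totally ordered subset. Set
\begin{gather*}
\Sigma(o)=\{0,1\},\qquad\Sigma(m_j)=\Sigma(p_1)=\{0,1,2,3,\infty\},\qquad\Sigma(p_2)=\{1,i,\infty\},\\
\Sigma(p_3)=\Sigma(p_4)=\{0,1,i,\infty\},\qquad\Sigma(p_5)=\{0,1,i\}.
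\end{gather*}
In a system on $P_0$, choose bases in which all nonzero arrows of $\Lambda$ act by $1$, except that $2\to\infty$ and $3\to\infty$ act by units $r_{j2}$ and $r_{j3}$ in $F(m_j)\simeq F(p_1)$. The relation of $\Lambda$ says $r_{j2}+r_{j3}=1$. These bases are unique up to one unit for each element of $P_0$.

Each structure map exists and is unique up to a unit. All its nonzero components are equal, with one exception: the components of $F(p_2)\to F(p_1)$ at $1$ and $\infty$ are $r_{ji}$ times its component at $i$. The Hasse diagram of $P_0$ is a tree with hexagons attached. So systems on $P_0$ are classified by the $r_{ji}$ together with arbitrary units $\ell_{ji}$, where $\ell_{ji}$ is the monodromy of the lines $F(p)_i$ around $H_{ji}$. If we orient $H_{ji}$ from $p_2$ to $p_1$, the monodromy of the lines $F(p)_1$ around it is $r_{ji}\ell_{ji}$.

\emph{Killing a monodromy.} Let $i\in\{1,2,3\}$. Let $\gamma$ be a closed walk of length at least six in the Hasse diagram of $P_0$, with $i\in\Sigma(p)$ at all its elements. View $\gamma$ as an order-preserving map $W\to P_0$, where $W$ is a cycle of alternately minimal and maximal elements. Adjoin $W$ and one more element $*$ to the poset, with $u<\gamma(u)$ and $u<*$ for all $u\in W$. Set
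\[
\Sigma(u)=\Sigma(\gamma(u))\cap\{i,\infty\},\qquad\Sigma(*)=\{i\}.
\]
In any system, $F(u)\to F(\gamma(u))$ identifies $F(u)$ with the subrepresentation generated by $F(\gamma(u))_i$. Morphisms preserve these subrepresentations. Hence a system on $P_0$ extends to $W$, uniquely up to isomorphism. An extension to $*$ is a trivialization of the lines $F(u)_i$ around the cycle $W$. It exists exactly when their monodromy along $\gamma$ is $1$, and it is then unique up to isomorphism. Different walks can be treated independently.

\emph{The equations.} Apply this construction to each hexagon $H_{ji}$ with the vertex $i$. This imposes $\ell_{ji}=1$. Next, for each given nontrivial monomial $\prod r_{ji}^{\nu_{ji}}$, apply it with the vertex $1$ to a closed walk from $o$ that winds $\nu_{ji}$ times around each $H_{ji}$. This sets the monomial equal to $1$. Systems on the resulting poset $P$ are classified by $Z(R)$.
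\end{proof}

\begin{theorem}\label{thm:universal}
Let $Z$ be a scheme of finite type over $\Q$, and let $z\in Z$. There is a finite balanced diagram $\Gamma$ such that $\M_\Gamma\otimes\Q$ is isomorphic to an open neighborhood of $z$.
\end{theorem}

\begin{proof}
We may assume that $Z$ is affine, with coordinates $y_1,\dots,y_d$. After a translation, no $y_j$ takes the value $0$ or $1$ at $z$. Clear denominators and write each defining equation as
\[
1+\dots+1+M_1+\dots+M_e=1+\dots+1+M'_1+\dots+M'_{e'},
\]
where the $M$'s are monic monomials, possibly repeated, and both sides begin with the same number of $1$'s. If this number is large enough, no partial sum of either side vanishes at $z$. Let $Z'$ be the open set on which the $y_j$, the $1-y_j$ and all these partial sums are invertible.

We present $Z'$ in the form of Proposition \ref{prop:gluing}. Begin with the pairs of invertible variables $(y_j,1-y_j)$, and perform the additions one at a time. To add Laurent monomials $f,g$ in the variables introduced so far, adjoin invertible variables $r,r'$ with
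\[
r+r'=1,\qquad fr'=gr.
\]
These equations give $f=(f+g)r$. So this step is exactly the localization at $f+g$, and it expresses $f+g$ as the Laurent monomial $f/r$. At the end, each defining equation of $Z$ has become an equality of Laurent monomials. Proposition \ref{prop:gluing} now gives $\Gamma$, which is balanced because $Z'$ is nonempty.
\end{proof}

In particular, every singularity defined over $\Q$, reduced or not, occurs among the moduli of finite-dimensional calibrated representations. The wheel equations can also obstruct existence.

\begin{example}
The equations $r+r'=1$, $r=r'$ and $r^2=1$ define $\operatorname{Spec}\mathbb{F}_3$. The diagram given by Proposition \ref{prop:gluing} is therefore balanced, but it is not the diagram of any representation of $\Bext$.
\end{example}

\end{document}
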